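\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[]{Prescribing the isotropic foliation of an Engel structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every nowhere vanishing vector field on a closed parallelizable $4$-manifold is a limit of vector fields which span isotropic foliations of Engel structures. The approximation is possible in every H\"older norm $C^\beta$ with $\beta<1$, and in every homotopy class of framings that begin with the given vector field. This is sharp, because isotropic foliations are nowhere dense in the $C^1$-topology. We prove the analogous theorem for even contact structures in all even dimensions at least four. In particular, every cooriented codimension one foliation of a closed parallelizable $4$-manifold is transverse to the isotropic foliation of an Engel structure.
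\end{abstract}

\maketitle

\section{Introduction}

In the work of E.~Giroux \cite{giroux}, the link between a contact structure and an open book is a flow: some Reeb vector field crosses the pages and runs along the binding. An Engel structure comes with a canonical flow, its isotropic foliation. V.~Colin, F.~Presas and T.~Vogel \cite{cpv} used this flow to define Engel structures adapted to open books, and they constructed such structures on all open books with toric binding of parallelizable $4$-manifolds. Their approach does not reach every Engel manifold. Building on a theorem of T.~Kastenholz \cite{kastenholz}, S.~Lawande and K.~Saha \cite{ls} found parallelizable $4$-manifolds without any open book.

Behind the notion of adaptedness lies a question which makes sense on every manifold: which flows can one obtain as isotropic foliations? The general existence theorems do not answer it. The h-principle of D.~McDuff \cite{mcduff} for even contact structures, and that of R.~Casals, J.~L.~P\'erez, \'A.~del Pino and Presas \cite{cppp} for Engel structures, prescribe the isotropic foliation only up to homotopy. Vogel's construction \cite{vogel} produces flows of a special kind, coming from round handles. The papers \cite{kv,mitsumatsu,pia} start from a given even contact structure, and they show that the dynamics can help or prevent the existence of an Engel structure inducing it.

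We answer the question up to approximation. Theorem~\ref{t:engel} states that for every framing $(X,e_1,e_2,e_3)$ of a closed $4$-manifold there is an Engel structure in the homotopy class of this framing whose isotropic foliation is as close to $X$ as we wish. No assumption is made on the dynamics of $X$, and the distance may be measured in any H\"older norm $C^\beta$ with $\beta<1$. Theorem~\ref{t:even} is the corresponding result for even contact structures in all even dimensions at least four. Thus a $C^0$-open condition which some flow satisfies can always be imposed on the isotropic foliation. Transversality to a foliation is such a condition. By Corollary~\ref{c:foliation}, every homotopy class of framings on every closed $4$-manifold contains an Engel structure with contact ``pages'', once the leaves of a foliation are admitted as pages.

In \cite[Section 4]{cpv}, Eliashberg's classification of overtwisted contact structures \cite{eliashberg} turns a monodromy into a contactomorphism. A general flow has no monodromy. We apply the classification in many tiny balls instead, and we show that the resulting isotopies can be performed by H\"older-small vector fields. Overtwisted discs were used in a related way to construct leafwise contact structures in \cite{cpp-fol,bem}. To pass from even contact structures to Engel structures, the linearized flow has to rotate in one direction along all orbits. We create this rotation inside transverse cubes, at the price of losing all control near their boundaries. A preliminary perturbation ensures that no orbit passes near these boundaries more than three times. That perturbation is modelled on S.~Smale's proof of the $C^0$-density of structurally stable diffeomorphisms \cite{smale}, which was adapted to flows in \cite{oliveira}.

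Section~\ref{s:limits} shows where the flexibility ends. Isotropic foliations are nowhere dense in the $C^1$-topology, overtwisted transversals cannot always be avoided, and the corresponding uniqueness statement is false. The questions of \cite{cpv} on open books with tight pages are not settled here.

\section{Engel and even contact structures}

All objects are smooth, and $m=2n+1\ge 3$. Throughout the paper we fix an exponent $0<\beta<1$. H\"older norms on a closed manifold refer to a fixed finite atlas.

\begin{defn}
An {\em even contact structure} on a manifold $M$ of dimension $m+1$ is a cooriented hyperplane field $\EE=\ker\alpha$ with $\alpha\wedge(d\alpha)^n\ne0$ everywhere. The kernel $\WW$ of $d\alpha|_\EE$ is its {\em isotropic foliation}. A plane field $\DD$ on a $4$-manifold is an {\em Engel structure} if $[\DD,\DD]$ is an even contact structure.
\end{defn}

An Engel structure contains its isotropic foliation. We only consider Engel structures spanned by two global vector fields $W,U$, where $W$ spans $\WW$. Their {\em Engel framing} is
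$$
\big(W,\ U,\ [W,U],\ [[W,U],U]\big).
$$

An {\em almost contact structure} on a vector bundle of rank $m$ is a cooriented hyperplane subbundle with a symplectic form, given up to a positive factor. For $m=3$ it is an oriented and cooriented plane field.

\begin{defn}
A {\em formal even contact structure} is a pair $(X,\eta)$, where $X$ is a nowhere vanishing vector field and $\eta$ is an almost contact structure on $TM/\langle X\rangle$. It is {\em genuine} on an open set if it is induced there by $(\ker\alpha,d\alpha)$, for an even contact structure $\ker\alpha$ whose isotropic foliation is spanned by $X$.
\end{defn}

A formal even contact structure induces an almost contact structure on every hypersurface transverse to $X$. A genuine one induces a contact structure, and the holonomy of $X$ acts by contactomorphisms. A {\em flow box} is a set $D\times[a,b]$, with $D\subset\R^m$ a closed ball or cube, in a chart in which $X=\partial_t$.

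\begin{rmk}\label{r:box}
Let $\Omega\subset\R^m$ be open, and let $V_t$ generate a compactly supported isotopy $\varphi_t$ of $\Omega$ with $\varphi_0=\id$. For $X=\partial_t+V_t$ on $\Omega\times[0,1]$, we identify the normal bundle of $X$ with $T\Omega$. Then $\eta$ is a path $\eta_t$ of almost contact structures on $\Omega$. The pair $(X,\eta)$ is genuine exactly when $\eta_0$ is contact and $\eta_t=(\varphi_t)_*\eta_0$. This is clear for $V=0$, and the map $(x,t)\mapsto(\varphi_t(x),t)$ gives the general case. Changing $V$ while keeping the path $\eta_t$ does not change the homotopy class of $(X,\eta)$.
\end{rmk}

The contact topology used in the construction is contained in the following theorem.

\begin{thm}[{\cite{eliashberg}, \cite[Theorems 1.1 and 1.2]{bem}}]\label{t:bem}
\begin{itemize}
\item[]
\item[(E)] An almost contact structure which is contact near a closed set is homotopic, relative to a neighborhood of that set, to a contact structure.
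\item[(U)] Let $\zeta_t$ be a path of almost contact structures on a closed ball $B$, with $\zeta_0$ and $\zeta_1$ contact. Assume that it is constant near $\partial B$, and that on some open ball it is a constant overtwisted contact structure. Then it is homotopic to a path of contact structures, with fixed ends and relative to a neighborhood of $\partial B$.
\end{itemize}
\end{thm}

By Gray's theorem, the path obtained in (U) is $(\varphi_t)_*\zeta_0$ for an isotopy supported in $\Int B$.

\begin{defn}
A sequence $\xi^\nu$ of contact structures on a manifold is {\em finely overtwisted} if, on every non-empty open subset, $\xi^\nu$ is overtwisted for all large $\nu$.
\end{defn}

\begin{lemma}\label{l:fine}
Let $\eta^\nu$ be almost contact structures on $\Omega$ which are contact near a closed set $C$ and finely overtwisted on $\Int C$. They are homotopic relative to $C$ to a finely overtwisted sequence on $\Omega$.
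\end{lemma}

\begin{proof}
Choose disjoint closed balls in the first $\nu$ members of a countable base of $\Omega\setminus C$. Homotope $\eta^\nu$ to an overtwisted contact structure near each of these balls, and apply (E). Every non-empty open set meets $\Int C$ or $\Omega\setminus C$.
\end{proof}

\section{Small isotopies}

\subsection{Isotopies in small balls}

Isotopies start at the identity. The support of an isotopy is that of its generating vector field, and isotopies are concatenated by concatenating these vector fields.

\begin{defn}
A {\em $\delta$-layer} is a finite family of closed round balls of radius $\delta$ in $\R^m$ such that the concentric balls of radius $2\delta$ are pairwise disjoint. An isotopy is {\em $\delta$-small} if it is a concatenation of at most $L$ isotopies, each supported in a $\delta$-layer. Here $L$ depends only on $m$. We take it large enough for the two constructions of such isotopies given below.
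\end{defn}

Nothing is assumed about the derivatives of a $\delta$-small isotopy or about the lengths of its trajectories. A variant of the Alexander trick allows us to perform it slowly all the same.

\begin{lemma}\label{l:slow}
There is a constant $c=c(m,\beta)$ such that, for $\delta\le1$, every $\delta$-small isotopy is homotopic with fixed ends to an isotopy whose generating vector field $V$ vanishes near $t=0,1$ and satisfies
$$
\|V\|_{C^\beta(\R^m\times[0,1])}\le c\,\delta^{1-\beta}.
$$
The homotopy is supported within distance $3\delta$ of the original support.
\end{lemma}

\begin{proof}
The number of layers is bounded, and the H\"older norm of a sum of vector fields with disjoint supports is at most twice the largest of their norms. So it is enough to treat an isotopy $\varphi_t$ supported in the single ball $B=\{|x|\le\delta\}$. We may assume that its generator $V^0_t$ vanishes near $t=0,1$.

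Fix a vector field $w$ supported in $\{|y|<2\}$ with $w(y)=y$ for $|y|\le1$. Fix also $\kappa:[0,1]\to[0,1]$ equal to $1$ near $0$ and to $0$ near $1$. For $0<\lambda<1$ put
$$
r(t)=\delta\Big(\lambda^{1-\beta}+(1-\lambda^{1-\beta})\kappa(t)\Big)^{1/(1-\beta)},
\qquad v_t(x)=\dot r(t)\,w\big(x/r(t)\big).
$$
The isotopy $h_t$ generated by $v_t$ acts on $B$ as multiplication by $r(t)/\delta$. In particular, $h_1$ acts on $B$ as multiplication by $\lambda$.

Write $a=\delta^{1-\beta}$, and use $\lesssim$ for inequalities with constants independent of $\delta$ and $\lambda$. Differentiation gives $|\dot r|\lesssim ar^\beta\le1$ and $|\ddot r|\lesssim ar^{\beta-1}$. Hence
$$
|v|\lesssim ar^\beta,\qquad
|\partial_xv|+|\partial_tv|\lesssim \frac{|\dot r|}{r}+|\ddot r|+\frac{\dot r^2}{r}\lesssim ar^{\beta-1}.
$$
Consider two points of $\R^m\times[0,1]$ at distance $d$, and let $\rho$ be the larger of the two values of $r$. Let $C\ge1$ be a uniform bound for $|\dot r|$. If $d\ge\rho/(2C)$, the first estimate shows that the two values of $v$ differ by $\lesssim a\rho^\beta\lesssim ad^\beta$. Otherwise $r\ge\rho/2$ on the segment joining the points, and the second estimate gives $\lesssim a\rho^{\beta-1}d\lesssim ad^\beta$. Thus $\|v\|_{C^\beta}\lesssim a$, uniformly in $\lambda$.

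The square $(s,t)\mapsto h_s\circ\varphi_t$ is a homotopy from the path $\varphi_t$ to the concatenation of
$$
h_t,\qquad h_1\circ\varphi_t,\qquad h_{1-t}\circ\varphi_1 .
$$
The first and third paths are generated by $v_t$ and $-v_{1-t}$. The second is generated by $\lambda V^0_t(x/\lambda)$, whose $C^\beta$-norm is $O(\lambda^{1-\beta})$. We choose $\lambda$ so small that this norm is less than $a$.
\end{proof}

\subsection{Matching overtwisted contact structures}

The next lemma is a controlled form of Theorem~\ref{t:bem}. It will matter that $\nu_0$ does not depend on the path.

\begin{lemma}\label{l:match}
Let $\Omega\subset\R^m$ be open, $K\subset\Omega$ compact and $Z\subset\Omega$ relatively closed. Let $\xi_0^\nu$ and $\xi_1^\nu$ be finely overtwisted sequences on $\Omega$. For every sufficiently small $\delta$ there is $\nu_0$ with the following property.

Let $\nu\ge\nu_0$, and let $\eta_t$ be a path of almost contact structures from $\xi_0^\nu$ to $\xi_1^\nu$ which is constant for $t\le1/2$ and independent of $t$ near $Z$. Then $\eta_t$ is homotopic, with fixed ends and with support in the $5\delta$-neighborhood of $K$, to a path $\eta'_t$ such that:
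\begin{itemize}
\item[(i)] for $t\le1/4$ one has $\eta'_t=(\varphi_t)_*\xi_0^\nu$, where the generator $V$ of $\varphi_t$ is supported in that neighborhood and in $0<t<1/8$, and $\|V\|_{C^\beta}\le c'(m,\beta)\,\delta^{1-\beta}$;
\item[(ii)] for $t\ge1/4$ the path $\eta'_t$ is independent of $t$ near $K\cup Z$.
\end{itemize}
\end{lemma}

\begin{proof}
For a ball $B$ of radius $\delta$, let $B'$ be the concentric closed ball of radius $\delta/2$. Take the balls $B$ centered on the lattice $(\delta/2\sqrt m)\Z^m$ for which $B'$ meets $K$. Their halves $B'$ cover $K$. Sorting the centers by residue classes, we divide the balls into at most $L$ layers.

In each $\Int B\setminus B'$ choose a small closed ball $o_B$ which avoids the boundary spheres of all the half balls. Let $\nu_0$ be such that $\xi_0^\nu$ and $\xi_1^\nu$ are overtwisted on the interior of every $o_B$ for $\nu\ge\nu_0$. From now on we omit $\nu$.

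We treat one layer after the other. Let $Z_i$ be the union of $Z$ and the half balls of the first $i$ layers. After $i$ steps, the path will consist of a part induced by an isotopy, ending at a contact structure $\xi$, and a remainder $\zeta_t$ from $\xi$ to $\xi_1$, such that
\begin{itemize}
\item $\zeta_t$ is constant near $Z_i$, and
\item on each $o_B$ the structure $\xi$ equals $\xi_0$ or $\xi_1$.
\end{itemize}
For $i=0$ this holds with the trivial isotopy.

Let $B$ be a ball of the next layer. Call a ball $o_{\tilde B}$ {\em frozen} if it is disjoint from $B'$. The ball $o_B$ is frozen, and those which are not frozen lie in $B'$. Choose $\chi:\Omega\to[0,1]$ supported in $\Int B$, equal to $1$ near $B'$ and to $0$ near the frozen balls. The path $t\mapsto\zeta_{t\chi(x)}(x)$ starts at $\xi$. Its end equals $\xi_1$ near $B'\cup Z_i$, and it equals $\xi$ near $\partial B$ and near the frozen balls. By (E) we can prolong it inside $B$, relative to all these sets, to a path $\gamma$ ending at a contact structure $\xi'$.

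The path $\gamma$ is constant near $\partial B$, near $Z_i$ and on the overtwisted ball $o_B$. By (U) it is homotopic to a path induced by an isotopy supported in $B$. We append this isotopy to the previous one. The new remainder is the reverse of $\gamma$ followed by $\zeta$, and it is constant near $Z_i$. Near $B'$ it has the form $\zeta_{u(t)}$, with $u=1$ at both ends. Deforming $u$ to the constant $1$, with a cut-off in $x$, makes it constant near $B'$ as well. The structure $\xi'$ equals $\xi$ on the frozen balls and $\xi_1$ on the other balls $o_{\tilde B}$. We do this simultaneously in the disjoint balls of the layer, which completes the step.

All inserted paths are constant outside the balls. They can therefore be placed in the time interval $[0,1/2]$ without changing anything outside the balls. After the last step, reparametrize this interval so that the isotopy takes place during $[0,1/8]$ and the remainder starts at $t=1/4$. The isotopy is $\delta$-small, and Lemma~\ref{l:slow} gives the estimate in (i).
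\end{proof}

\section{Flows and even contact structures}

\begin{thm}\label{t:even}
Let $(X,\eta)$ be a formal even contact structure on a closed manifold $M$ of dimension $2n+2\ge4$. There are genuine even contact structures $(X^\nu,\eta^\nu)$, homotopic to $(X,\eta)$, such that $X^\nu\to X$ in $C^\beta$.

They can be chosen to induce a finely overtwisted sequence on every compact disc of dimension $m$ transverse to $X$, and to satisfy $X^\nu=X$ near a given finite union $P$ of disjoint flow boxes.
\end{thm}

\begin{proof}
Call a compact set $A\subset M$ {\em good} if there are an open set $\OO\supset A$ and formal structures $(X^\nu,\eta^\nu)$, homotopic to $(X,\eta)$, such that
\begin{itemize}
\item[(G1)] $X^\nu\to X$ in $C^\beta$, and $X^\nu=X$ outside $A$;
\item[(G2)] $(X^\nu,\eta^\nu)$ is genuine on $\OO$;
\item[(G3)] the induced sequence on every compact transverse $m$-disc in $\OO$ is finely overtwisted.
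\end{itemize}
The sets $A$ and $\OO$ do not depend on $\nu$. We freely discard finitely many terms of a sequence.

Property (G3) propagates along orbits. Indeed, since $X$ is smooth and $X^\nu\to X$ uniformly, the flows converge uniformly on bounded time intervals. Suppose that a segment of an $X$-orbit in the genuine region joins an open transversal $S'$ to an open transversal $S$. Then for large $\nu$ the holonomy of $X^\nu$ embeds a fixed small disc of $S'$ in $S$, by a contact embedding.

A neighborhood of $P$ is good, with $X^\nu=X$: make $\eta$ independent of $t$ on slightly larger boxes and apply Lemma~\ref{l:fine}. Here and below, homotopies of formal structures are cut off outside the region of interest. Since finitely many flow boxes cover $M$, the theorem follows from this claim:

\smallskip
{\em If $A$ is good and $Q$ is a flow box, then $A\cup Q$ lies in a good set, for a new sequence which agrees with the old one near $A$.}
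\smallskip

Write $Q=D\times[a,b]$, and let $D'$ and $D''$ be slightly larger copies of $D$, with $D\subset\Int D'$ and $D'\subset\Int D''$. Subdivide an interval slightly larger than $[a,b]$ into intervals $I_j=[t_j,t_{j+1}]$. Let $A_j\subset D''$ be the projection of $A\cap(D''\times I_j)$. If the subdivision is fine enough, then $A_j\times I_j\subset\OO$. Choose compact neighborhoods $C_j$ of $A_j$ in $\R^m$ with $C_j\times I_j\subset\OO$, and put $A'=A\cup\bigcup_j(C_j\times I_j)$.

\smallskip
{\em Step 1: the levels.} Fix $t_j$, and work over a small neighborhood of $D''$. For a short interval $J$ around $t_j$, the projection of the part of $A'$ at heights in $J$ has a closed neighborhood $C$ with $C\times J\subset\OO$. Outside $C$ and near $\partial C$ we have $X^\nu=\partial_t$. Near $\partial C$ the structure $\eta^\nu$ is therefore independent of $t\in J$. By reparametrizing $t$ outside $C$, we make it independent of $t$ there for $t$ in a fixed smaller interval around $t_j$. Lemma~\ref{l:fine} then makes it contact and finely overtwisted.

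This changes neither $X^\nu$ nor anything near $A'$. So we may assume that $\OO$ contains $A'$ and all the discs $D''\times\{t_j\}$.

\smallskip
{\em Step 2: the slabs.} Fix $j$ and put
$$
\Omega=\Int D''\setminus A_j,\qquad K=D'\setminus\Int C_j,\qquad Z=C_j\cap\Omega .
$$
On $\Omega\times I_j$ we have $X^\nu=\partial_t$. So $\eta^\nu$ is a path of almost contact structures on $\Omega$, independent of $t$ near $Z$, and its ends form finely overtwisted sequences. The path is constant within a fixed distance of the ends of $I_j$. We pass to a slightly shorter interval and identify it with $[0,1]$.

Choose a compact neighborhood $K^+$ of $K$ and an open set $\Omega'$ with $K^+\subset\Omega'\Subset\Omega$. After a reparametrization of $t$, cut off in a fixed compact subset of $\Omega$, the path is constant for $t\le1/2$ over $\Omega'$. Apply Lemma~\ref{l:match} on $\Omega'$, with $\delta=\delta_\nu$ tending to zero slowly enough. Replace the path by the new one, and replace $X^\nu$ by $\partial_t+V^\nu$, where $V^\nu$ is the vector field given by the lemma. Then $V^\nu\to0$ in $C^\beta$, and $V^\nu$ is supported in the fixed compact set $K^+\times[0,1/8]$.

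By Remark~\ref{r:box}, the new structure is genuine on the following open sets, which do not depend on $\nu$:
\begin{itemize}
\item the part of $\Omega'\times\Int I_j$ below the height $1/4$;
\item the set $\Int(K\cup Z)\times\Int I_j$;
\item the part of $\OO$ outside the fixed compact subset of $\Omega\times\Int I_j$ in which we made changes.
\end{itemize}
Since $K\cup Z\supset D'\cap\Omega$ and $A_j\times I_j\subset\OO$, these sets cover $A$, the slab $D\times I_j$, the level discs and $K^+\times[0,1/8]$. Within their union, every point of the first two sets is joined to the level $t_j$ by a vertical segment. So (G3) still holds.

The changes in different slabs have disjoint supports. After all of them, the union of $A$, $Q$ and the sets $K^+\times[0,1/8]$ is good.
\end{proof}

Applying the theorem to a suspension flow and taking first return maps gives an approximation result for monodromies.

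\begin{cor}
Let $h$ be a diffeomorphism of a closed manifold of odd dimension at least three which preserves a homotopy class of almost contact structures. Then $h$ is a uniform limit of diffeomorphisms isotopic to $h$, each of which preserves some contact structure in that class.
\end{cor}

\section{Flows and Engel structures}

From now on $M$ is a closed $4$-manifold.

\begin{thm}\label{t:engel}
Let $(X,e_1,e_2,e_3)$ be a framing of $M$, and let $\varepsilon>0$. There is an Engel structure on $M$ whose Engel framing is homotopic to $(X,e_1,e_2,e_3)$ and whose isotropic foliation is spanned by a vector field $W$ with $\|W-X\|_{C^\beta}<\varepsilon$.
\end{thm}

The proof is given in Section~\ref{s:construction}. If $M$ is parallelizable, multiplication by the quaternions $i,j,k$ completes any nowhere vanishing vector field to a framing. This remark is due to H.~Geiges, see \cite[Section 4]{cpv}. So the theorem applies to every nowhere vanishing vector field on $M$.

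\begin{cor}\label{c:foliation}
Let $M$ be connected and parallelizable.
\begin{itemize}
\item[(i)] Every cooriented codimension one foliation of $M$ is transverse to the isotropic foliation of an Engel structure. Its leaves are then contact manifolds.
\item[(ii)] Every framing of $M$ is homotopic to the framing of an Engel structure whose isotropic foliation is transverse to a codimension one foliation with all leaves dense.
\end{itemize}
\end{cor}

\begin{proof}
Transversality is a $C^0$-open condition, which gives (i). By a theorem of G.~Meigniez \cite{meigniez}, refining \cite{thurston}, every cooriented hyperplane field on a closed connected manifold of dimension at least four is homotopic to a smooth foliation with all leaves dense. So we can homotope the framing until its first vector is transverse to such a foliation, and (ii) follows.
\end{proof}

\subsection{Rotation along the isotropic foliation}

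Not every even contact structure $\EE$ with trivial $\EE/\WW$ is induced by an Engel structure \cite{mitsumatsu}. What matters is how the linearized flow rotates $\EE/\WW$, see \cite{kv,mitsumatsu,pia}. We only need a sufficient condition, which comes from a standard averaging argument.

Let $(W,\eta)$ be genuine, with even contact structure $\EE=\ker\alpha$. A framing $e=(e_1,e_2,e_3)$ of $TM/\langle W\rangle$ is {\em compatible} if $(e_1,e_2)$ is a positive basis of $\eta$ and $\alpha(e_3)>0$. We describe rays in $\eta$ by their angle $\theta$ with respect to $(e_1,e_2)$. The linearization of the flow $\psi_t$ of $W$ acts on these rays. It lifts to a flow
$$
(x,\theta)\longmapsto\big(\psi_t(x),\Theta_t(x,\theta)\big)
$$
on $M\times\R$, generated by a vector field $W+\omega\,\partial_\theta$. We call $\omega$ the {\em angular velocity} with respect to $e$.

\begin{lemma}\label{l:rotation}
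Suppose that for some $T>0$ we have $\Theta_T(x,\theta)<\theta$ for all $(x,\theta)$. Then there is an Engel structure $\DD$ with $[\DD,\DD]=\EE$ whose Engel framing is homotopic to $(W,e)$.
\end{lemma}

\begin{proof}
Let $u(x,\theta)=\int_0^T\Theta_t(x,\theta)\,dt$. Then $\partial_\theta u>0$ and $u(x,\theta+2\pi)=u(x,\theta)+2\pi T$. So $\{u=0\}$ is the graph of a smooth function $\theta_0:M\to\R$. The derivative of $u$ along the lifted flow is $\Theta_T-\theta<0$. On the graph it also equals $\partial_\theta u\cdot(\omega-W\theta_0)$. Hence $W\theta_0-\omega>0$ there.

Let $U$ be a vector field representing $\cos\theta_0\,e_1+\sin\theta_0\,e_2$. Modulo $W$ and $U$,
$$
[W,U]=(W\theta_0-\omega)(-\sin\theta_0\,e_1+\cos\theta_0\,e_2).
$$
Thus $\DD=\langle W,U\rangle$ satisfies $[\DD,\DD]=\EE$, and $(U,[W,U])$ is a positive basis of $\eta$. Moreover $\alpha([[W,U],U])=d\alpha(U,[W,U])>0$. Since $\theta_0$ is real valued, the Engel framing is homotopic to $(W,e)$.
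\end{proof}

\subsection{Construction of Engel structures}\label{s:construction}

\subsubsection{Preparing the flow}

This step involves no contact geometry. In the statement we identify $T_i$ with $T_i\times\{0\}$.

\begin{prop}\label{p:flow}
Let $X$ be a nowhere vanishing vector field on $M$. Arbitrarily $C^\beta$-close to $X$ there is a vector field $X_1$ with the following property. There are a number $\tau>0$, finitely many disjoint flow boxes $T_i\times[-\ell,0]$ of $X_1$, closed cubes $B_i\subset\Int T_i$ and compact neighborhoods $S_i\subset\Int T_i$ of $\partial B_i$ such that, for every vector field sufficiently $C^0$-close to $X_1$:
\begin{itemize}
\item[(a)] every open orbit segment of duration $\tau$ meets $\bigcup B_i$, and every closed orbit has period at least $\tau$;
\item[(b)] for every orbit $\gamma:\R\to M$ there are at most three times $t$ with $\gamma(t)\in\bigcup S_i$.
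\end{itemize}
\end{prop}

\begin{proof}
We construct an index with values in $\{0,1,2,3\}$ which never increases along an orbit and drops at each passage through $\bigcup S_i$.

\smallskip
{\em Step 1: transverse cubes.} There are $\tau>0$ and finitely many disjoint embedded cubes $T_i\cong[-3,3]^3$, transverse to $X$, such that an orbit segment of duration $2\tau$ meets each $T_i$ at most once, while every segment of duration $\tau/2$ meets the part $[-\frac12,\frac12]^3$ of some $T_i$.

To find them, take $\tau$ so small that every point lies in a transverse disc with the first property. Take finitely many such discs whose translates by times in $[-\tau/10,\tau/10]$ cover $M$. Going through the discs in turn, cover each by the central parts of small cubes. Push these cubes along the flow, by distinct times less than $\tau/10$, off the cubes placed before. For small enough cubes this is possible, because an orbit meets the earlier cubes at a discrete set of times.

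For all vector fields in a $C^0$-neighborhood of $X$, a segment of duration $\tau$ meets each $T_i$ at most once, and a segment of duration $2\tau/3$ meets the part $(-\frac34,\frac34)^3$ of some $T_i$. All vector fields below lie in this neighborhood. Choose $\ell>0$ so that the flow boxes $T_i\times[-\ell,\ell]$ are disjoint.

\smallskip
{\em Step 2: a staircase.} Let $\delta$ be small and such that $H=\delta(\Z+\frac12)$ contains $\pm2$. Let $\Gamma\subset\R^2$ be the following monotone curve. Outside $[-2,2]^2$ it is the diagonal. Inside, it is the graph of rounding to the nearest point of $\delta\Z$, completed by vertical segments over the points of $H$. For $\sigma>0$, choose a diffeomorphism $g$ of $\R$ which is the identity near $H$ and outside $[-2,2]$, and whose graph lies within $\sigma$ of $\Gamma$. Distances compared with $\sigma$ are taken in the maximum norm.

Fix $\chi:\R^2\to[0,1]$, supported in $(-2,2)^2$ and equal to $1$ on $[-\frac32,\frac32]^2$. For $x,z\in\R^3$ define $y=\Phi(x,z)$ by
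\begin{align*}
y_1&=x_1+\chi(x_2,x_3)(z_1-x_1),\\
y_2&=x_2+\chi(y_1,x_3)(z_2-x_2),\\
y_3&=x_3+\chi(y_1,y_2)(z_3-x_3).
\end{align*}
Put
\begin{align*}
q(x)&=\Phi\big(x,(g(x_1),g(x_2),g(x_3))\big),\\
R&=\{(x,\Phi(x,z))\mid (x_k,z_k)\in\Gamma\text{ for }k=1,2,3\}.
\end{align*}
As $\sigma\to0$, every limit of points of the graphs of the maps $q$ lies in $R$.

The map $q$ is the end of a $2\delta$-small isotopy. Indeed, let $g_s=(1-s)\id+sg$. Then $q$ is the composition of $x\mapsto(g_{\chi(x_2,x_3)}(x_1),x_2,x_3)$ and two similar diffeomorphisms. Write $\chi$ as a sum of a bounded number of non-negative functions, each supported in discs of radius $\delta$ which are at least $10\delta$ apart. Raise the parameter $s$ from $0$ to $\chi$ by one summand at a time. Since $g$ preserves the intervals of $\R\setminus H$, we can also treat these intervals in ten groups, taking every tenth interval together. Each of the resulting isotopies is supported in a $2\delta$-layer.

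\smallskip
{\em Step 3: general position.} Fix $B=[-b,b]^3$ with $b\in[\frac9{10},1]\setminus H$. For $0\le d\le3$ consider the following compact subsets of $[-2,2]^3$:
\begin{align*}
F_d&=\{\text{at least $3-d$ coordinates lie in }\delta\Z\},\\
G_d&=\{\text{at least $d$ coordinates lie in }H\},\\
G'_d&=G_{d+1}\cup(G_d\cap\partial B),\qquad\text{where }G_4=\emptyset .
\end{align*}
Say that a set has dimension at most $d$ if it is covered by countably many smooth images of $d$-manifolds. Then $\dim F_d\le d$ and $\dim R\le3$. Since $b\notin H$, we have $\dim G'_d\le2-d$, and $G'_3$ is empty.

We translate these objects in $T_i$ by a vector $a_i$ with $|a_i|<1/10$. A {\em bad chain} consists of a number $d$, pairwise distinct indices $i_0,\dots,i_l$ with $l\ge1$, and points $y^0,x^1,y^1,\dots,y^{l-1},x^l$, where $x^k,y^k\in T_{i_k}$, such that
\begin{itemize}
\item $y^0\in F_d+a_{i_0}$ and $x^l\in G'_d+a_{i_l}$;
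\item $x^{k+1}$ lies on the $X$-orbit of $y^k$ for $0\le k<l$;
\item $(x^k-a_{i_k},y^k-a_{i_k})\in R$ for $0<k<l$.
\end{itemize}
For almost every choice of the $a_i$ there is no bad chain. To see this, fix $d$ and the indices, and choose $a_{i_0},a_{i_1},\dots$ in this order. The possible points $y^0$ form a set of dimension at most $d$. If this holds for $y^k$, then it holds for $x^{k+1}$, because the holonomy of $X$ consists of countably many local diffeomorphisms.

Suppose next that the possible points $x^k$ are covered by maps $f:N\to\R^3$ with $\dim N=d$. Cover $R$ by maps $(f_1,f_2):N'\to\R^3\times\R^3$ with $\dim N'=3$. The possible points $y^k$ have the form $f_2(p')+a_{i_k}$, where
$$
f(p)-f_1(p')=a_{i_k}.
$$
By Sard's theorem, for almost every $a_{i_k}$ this equation defines a $d$-dimensional submanifold of $N\times N'$. So the dimension is still at most $d$. At the last stage, the differences between possible points $x^l$ and points of $G'_d$ form a set of dimension at most $2$, which almost every $a_{i_l}$ avoids. The assertion now follows from Fubini's theorem.

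We fix such vectors $a_i$. They do not depend on $\sigma$.

\smallskip
{\em Step 4: the index.} Let $q_i(x)=q(x-a_i)+a_i$. By Lemma~\ref{l:slow}, we can change $X$ inside the boxes $T_i\times(0,\ell)$ to a vector field $X_1$ whose holonomy across the $i$-th box is $q_i$. We have $\|X_1-X\|_{C^\beta}=O(\delta^{1-\beta})$, uniformly in $\sigma$ and the $a_i$. So $X_1$ is as close to $X$ as required if $\delta$ was chosen small enough. Let $B_i=B+a_i$, and let $S_i$ be the closed $\sigma$-neighborhood of $\partial B_i$. Property (a) follows from Step~1.

A {\em visit} of an orbit is a crossing of some $T_i$ at a point $x\in[-\frac54,\frac54]^3+a_i$. Visits occur at least once in every time interval of length $2\tau/3$. Let $\ind(x)$ be the number of coordinates of $x-a_i$ within $\sigma$ of $H$. At a visit, all three cut-off factors in $\Phi$ equal $1$. Moreover, $g$ sends each coordinate farther than $\sigma$ from $H$ to within $\sigma$ of $\delta\Z$. Hence
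\begin{equation}\label{e:out}
q_i(x)\ \text{ lies within $\sigma$ of }\ F_{\ind(x)}+a_i .
\end{equation}

We claim that, for small $\sigma$ and every vector field $Y$ sufficiently $C^0$-close to $X_1$, consecutive visits $x,x'$ of a $Y$-orbit satisfy $\ind(x')\le\ind(x)$, with strict inequality if $x'\in\bigcup S_i$.

Otherwise there are counterexamples with $\sigma\to0$, in which the flows of $Y$ and of the corresponding $X_1$ differ by at most $\sigma$ up to time $\tau$. We may assume that $\ind(x)=d$ is constant. The $X_1$-orbit of $x$ reaches the cube containing $x'$ in time less than $\tau$, at a point whose distance from $x'$ tends to zero. On the way it crosses pairwise distinct cubes. It follows $X$-orbits, except that it is displaced by $q_i$ after each crossing of $T_i$.

Pass to a subsequence along which the list of cubes is constant, and the crossing points and their images converge. The intermediate displacements converge to pairs in the translates of $R$. By \eqref{e:out}, the limit of $q_i(x)$ lies in the translate of $F_d$. In each counterexample, either $\ind(x')\ge d+1$, or $\ind(x')\ge d$ and $x'\in\bigcup S_i$. In both cases the limit of $x'$ lies in the translate of $G'_d$. We have obtained a bad chain, which is a contradiction.

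Every crossing of $\bigcup S_i$ is a visit and is preceded by another visit. The index takes only four values, so the claim implies (b).
\end{proof}

\subsubsection{Twisting inside the cubes}

\begin{proof}[Proof of Theorem~\ref{t:engel}]
Take $X_1$ as in Proposition~\ref{p:flow}, within $\varepsilon/2$ of $X$ and so close that $(X_1,e_1,e_2,e_3)$ is a framing homotopic to the given one. It defines a formal even contact structure $(X_1,\eta)$, where $\eta$ is spanned by $e_1,e_2$ and cooriented by $e_3$. Apply Theorem~\ref{t:even} with $P=\bigcup T_i\times[-\ell,0]$. We obtain genuine structures $(X^\nu,\eta^\nu)$ with $X^\nu\to X_1$. Near the $i$-th box, $X^\nu=\partial_t$ and $\eta^\nu$ is a contact structure $\xi_i^\nu$ independent of $t$. The sequences $\xi_i^\nu$ are finely overtwisted.

Let $K_i\subset\Int S_i$ be a thin closed shell around $\partial B_i$, and let $Z_i$ be the closure of its complement in $\Int T_i$. We use Lemma~\ref{l:match} for these sets, with both end sequences equal to $\xi_i^\nu$ and with $[-\ell,0]$ identified with $[0,1]$. Choose first $\delta$ small and then $\nu$ large, so that:
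\begin{itemize}
\item the $5\delta$-neighborhood of $K_i$ lies in $\Int S_i$, and $\nu\ge\nu_0$;
\item adding to $X^\nu$ any vector fields that satisfy the estimate of Lemma~\ref{l:match}(i) gives a vector field within $\varepsilon$ of $X$, for which (a) and (b) hold.
\end{itemize}
From now on $\delta$ and $\nu$ are fixed.

Framings form a fiber bundle over oriented and cooriented planes. So the homotopy from $(X_1,\eta)$ to $(X^\nu,\eta^\nu)$ carries the given framing to a framing $e$ compatible with $\eta^\nu$. We may take $e$ independent of $t$ on $P$. Let $c_0$ be an upper bound for the angular velocity of $X^\nu$ with respect to $e$, and choose a positive integer $N$ with
$$
4\pi N>c_0\tau .
$$

The loop of rotations about the third axis through angles increasing from $0$ to $4\pi N$ is contractible in $\mathrm{SO}(3)$. Let $\Lambda(s,t)$ be a contraction, where $\Lambda(1,\cdot)$ is this loop, and $\Lambda=\id$ for $s=0$, for $t\le1/2$ and for $t$ near $1$. Let $\chi_i:T_i\to[0,1]$ be $1$ near the inner component of $Z_i$ and $0$ near the outer one. In the $i$-th box, replace $e$ by
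$$
e^N(x,t)=e(x)\cdot\Lambda(\chi_i(x),t).
$$
The framing $e^N$ of $TM/\langle X^\nu\rangle$ is homotopic to $e$. In the box, its first two vectors span a loop of plane fields based at $\xi_i^\nu$. This loop is constant near $Z_i$, because a rotation about the third axis does not move the plane.

Apply Lemma~\ref{l:match} to these loops. Since $K_i\cup Z_i=\Int T_i$, the resulting paths are induced by isotopies everywhere. By Remark~\ref{r:box} we obtain a genuine structure $(W,\eta')$ on $M$, equal to $(X^\nu,\eta^\nu)$ outside
$$
\Sigma=\bigcup_i S_i\times[-\ell,0].
$$
Lifting the homotopy of plane fields, we get a framing $e'$ compatible with $\eta'$ and equal to $e^N$ outside $\Sigma$. The framing $(W,e')$ is homotopic to the given one. By the choice of $\delta$ and $\nu$, which preceded that of $N$, we have $\|W-X\|_{C^\beta}<\varepsilon$, and $W$ satisfies (a) and (b).

It remains to estimate the rotation with respect to $e'$ along a $W$-orbit segment of duration $T$. The set $\Sigma$ is a union of orbit segments of duration $\ell$, each ending on some $S_i$. By (b), an orbit contains at most three of them. Their total contribution is bounded by a constant $C_N$ which does not depend on the orbit or on $T$.

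Outside $\Sigma$, the linearized flow is that of $X^\nu$. Its angular velocity with respect to $e'$ is at most $c_0$ minus the speed at which $e^N$ turns relative to $e$. This speed is non-negative, and its integral over a complete passage through $(B_i\setminus S_i)\times[-\ell,0]$ is $4\pi N$. By (a), the segment meets $\bigcup B_i$ at least $T/\tau-1$ times. At most three of these crossings lie in $\bigcup S_i$, and at most one ends an incomplete passage. Therefore
\begin{equation}\label{e:rot}
\Theta_T(x,\theta)-\theta\le c_0T-4\pi N\Big(\frac T\tau-5\Big)+C_N
\end{equation}
for all $(x,\theta)$. The right hand side is negative for large $T$, and Lemma~\ref{l:rotation} completes the proof.
\end{proof}

\subsubsection{Looseness}

Following \cite[Section 5.2.5]{cpv}, call an Engel structure {\em $k$-loose} if every point lies in the interior of an embedded copy of $D^3\times(\vartheta_0,\vartheta_0+2\pi k)$ with the Engel structure
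$$
\ker(dy-z\,dx)\cap\ker(\cos\vartheta\,dz-\sin\vartheta\,dx).
$$
As stated there, the main result of \cite{cpp-loose} provides an integer $k_0$ such that $k$-loose Engel structures with $k>k_0$ and homotopic framings are homotopic through Engel structures. The structures built in \cite{cpv} are of this kind when their twisting is large.

\begin{cor}\label{c:loose}
Let $\DD$ be $k$-loose with $k>k_0$. Let $X$ be homotopic, through nowhere vanishing vector fields, to a generator of its isotropic foliation. Then $\DD$ is homotopic through Engel structures to one whose isotropic foliation is arbitrarily $C^\beta$-close to $X$.
\end{cor}

\begin{proof}
Extend the homotopy of vector fields to a homotopy of framings and apply Theorem~\ref{t:engel}. It suffices to show that the resulting Engel structure is $k$-loose when $N$ is large.

Along the orbit segment from $x$ to $\psi_t(x)$, it turns relative to the linearized flow by the angle $\theta_0(\psi_t(x))-\Theta_t(x,\theta_0(x))$. By \eqref{e:rot}, this angle tends to infinity with $t$. On a closed orbit, whose period is at least $\tau$, the same estimate shows that the translation number of the return map is at most $-(4\pi N-c_0\tau)$. The angle over one period is then at least $4\pi N-c_0\tau-2\pi$.

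So for large $N$, every point is interior to an embedded orbit segment along which the structure makes more than $k+1$ full turns. Take a thin flow box around this segment. Darboux coordinates on its space of orbits, together with the angle of the Engel plane, give the required chart after a contact dilation.
\end{proof}

\section{Limits of the flexibility}\label{s:limits}

Theorems~\ref{t:even} and~\ref{t:engel} hold for every $\beta<1$. They fail in the $C^1$-topology.

\begin{prop}
Let $M$ be closed of dimension $2n+2\ge4$. The vector fields which span the isotropic foliation of an even contact structure are $C^1$-nowhere dense among nowhere vanishing vector fields.
\end{prop}

\begin{proof}
The return map $f$ of a closed leaf of an isotropic foliation is a contactomorphism. At the fixed point $f^*\alpha=\mu\alpha$ for some $\mu>0$. So $\mu$ is an eigenvalue of $df$, and evaluating on $\alpha\wedge(d\alpha)^n$ gives $\det df=\mu^{n+1}$.

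By the closing lemma \cite{pugh}, every nowhere vanishing vector field on $M$ is $C^1$-close to one with a closed orbit. After another small perturbation, this orbit is hyperbolic and no eigenvalue $\mu$ satisfies $\det df=\mu^{n+1}$. The existence of such an orbit is a $C^1$-open property.
\end{proof}

Our structures are overtwisted on very small transversals. For global sections, overtwistedness can be forced by the flow.

\begin{example}
Let $M$ be the mapping torus of a linear automorphism of $T^3$ with characteristic polynomial $x^3-x-1$. This manifold is parallelizable, so its suspension flow is a limit of isotropic foliations of Engel structures.

Every tight contact structure on $T^3$ is diffeomorphic to $\ker(\cos(kz)\,dx+\sin(kz)\,dy)$ for some $k\ge1$. Its contactomorphisms preserve the subgroup of $H_1(T^3;\Z)$ carried by the tori $\{z=\mathrm{const}\}$, see \cite{ep,giroux-torus,kanda}. Our monodromy preserves no subgroup of rank two, since its characteristic polynomial is irreducible. Hence every even contact structure whose isotropic foliation is transverse to the fibers induces overtwisted contact structures on them.
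\end{example}

Finally, there is no uniqueness statement for all Engel structures subject to a given open condition on $\WW$.

\begin{example}
Let $\xi_0$ be the standard contact structure on $S^3$, and let $\xi_1$ be an overtwisted contact structure homotopic to it. Given a trivialization $C_1,C_2$ of $\xi_i$, the vector fields $\partial_t$ and $\cos(kt)C_1+\sin(kt)C_2$ span an Engel structure $\DD_i$ on $S^1\times S^3$. The two structures have the same isotropic foliation and homotopic framings. For large $k$ they are loose, so they are homotopic through Engel structures. By Gray's theorem, no such homotopy keeps the isotropic foliation transverse to the spheres $\{t\}\times S^3$.
\end{example}

These examples suggest a version of the question of \cite{cpv} on tight pages which does not need an open book.

\begin{question}
Which vector fields are $C^0$-limits of isotropic foliations of Engel structures that are tight on all transverse discs of some fixed size?
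\end{question}

\end{document}
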